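# The Schrödinger equation with averaged nonlinearity at the mass-critical and energy-critical powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation on $\mathbb R^3$ whose nonlinearity of degree $2\sigma+1$ is averaged over the flow of the planar harmonic oscillator. Kawakami proved large-data scattering for $2<\sigma<4$ and left both endpoints open. For $\sigma=4$ we prove that every finite-energy defocusing solution is global and scatters. For $\sigma=2$ we prove scattering for all data in the defocusing case, and up to the sharp threshold in the focusing case. We also enlarge the focusing scattering region for $2<\sigma<4$, and prove finite-time blow-up without finite variance for $2\le\sigma\le3$.

## 1. Results

Let $H=-\Delta_y+|y|^2$ on $\mathbb R^2$, and let $\mathfrak h^s=D(H^{s/2})$ with norm $|f|_s=\|H^{s/2}f\|_{L^2(\mathbb R^2)}$. Give $\Omega=[0,\pi/2]\times\mathbb R^2$ the measure $\frac2\pi d\theta\,dy$, and put $Vf(\theta,y)=e^{-i\theta H}f(y)$. For $2\le\sigma\le4$ and $\lambda=\pm1$ we study
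$$iu_t+u_{zz}=\lambda F(u),\qquad F(f)=V^*(|Vf|^{2\sigma}Vf),\qquad z\in\mathbb R.\tag{1}$$
This is the strong magnetic confinement limit of NLS [9]. We regard $u(t,z)$ as an element of $\mathfrak h^s$.

Put $\mathcal N(f)=\int_\Omega|Vf|^{2\sigma+2}$ and $\beta=\frac{\sigma}{2\sigma+2}$. With $\|\cdot\|_2$ the norm of $L^2(\mathbb R^3)$, define
$$M=\|u\|_2^2,\quad K=\|H^{1/2}u\|_2^2,\quad X=\|u_z\|_2^2,\quad U=\int\mathcal N(u)\,dz,\quad E=\frac X2+\frac{\lambda U}{2\sigma+2}.$$
The quantities $M,K,E$ are conserved. The energy space $B^1$ has squared norm $X+K$. A solution *scatters* in a given space if $e^{-it\partial_z^2}u(t)$ converges there as $t\to\pm\infty$.

### Previous results

For $\lambda=-1$ let $S=E+\frac12(M+K)$. Let $d$ be the ground state level, that is, the infimum of $S$ over nonzero functions with $M+K+X=U$. Put
$$\mathcal K^+=\{S<d,\ X\ge\beta U\},\qquad \mathcal K^-=\{S<d,\ X<\beta U\}.$$
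To my knowledge, the best results for (1) are those of Kawakami [11, 12].

- For $2<\sigma<4$, all defocusing solutions and all focusing solutions starting in $\mathcal K^+$ scatter in $B^1$.
- For $\sigma=2$ these solutions are global, but scattering was left open.
- For $\sigma=4$ small solutions scatter. Large-data global existence was left open even for $\lambda=1$.
- For $2\le\sigma<4$, solutions starting in $\mathcal K^-$ blow up in finite or infinite time. The time is finite if $zu_0\in L^2$.

Dodson's mass-critical theory [8] has been extended to other resonant systems in [3, 4, 5, 16]. The closest is the theorem of Ma, Song, Zhang, Zhao and Zheng [16] on the defocusing quintic system with one confined variable. None of these papers covers (1).

### New results

Define the Gagliardo–Nirenberg constant
$$\mathcal C(m,k)=\sup\{\beta U(f)/X(f)^{\sigma/2}:\ 0\ne f\in B^1,\ M(f)\le m,\ K(f)\le k\}.$$

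**Theorem 1.** Let $\sigma=4$ and $\lambda=1$. Every $u_0\in B^1$ generates a global solution, and it scatters in $B^1$.

**Theorem 2.** Let $\sigma=2$.

(a) Let $u_0\in L^2_z\mathfrak h^1$. Suppose that $\lambda=1$, or that $\lambda=-1$ and $\mathcal C(M(u_0),K(u_0))<1$. Then the solution is global and scatters in $L^2_z\mathfrak h^1$. If $u_0\in B^1$, it scatters in $B^1$.

(b) If $\lambda=-1$, $u_0\in B^1$ and $E(u_0)<0$, the solution blows up in finite time in both directions.

The constant $1$ in (a) is sharp. Indeed, if $\mathcal C(m,k)>1$, some datum with $M\le m$ and $K\le k$ has negative energy.

**Theorem 3.** Let $2<\sigma<4$, $\lambda=-1$ and $0\neq u_0\in B^1$. Put
$$X_*=\mathcal C(M(u_0),K(u_0))^{-2/(\sigma-2)},\qquad E_*=(\tfrac12-\tfrac1\sigma)X_*,$$
and assume $E(u_0)<E_*$. If $X(u_0)<X_*$, the solution is global and scatters in $B^1$. If $X(u_0)>X_*$ and $\sigma\le3$, it blows up in finite time in both directions.

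Unlike $\mathcal K^\pm$, the regions in Theorem 3 are invariant under the scaling of (1). The next corollary compares the theorems with [12].

**Corollary.** Defocusing solutions scatter in $B^1$ for all $2\le\sigma\le4$. Solutions starting in $\mathcal K^+$ scatter for $2\le\sigma<4$. Solutions starting in $\mathcal K^-$ blow up in finite time for $2\le\sigma\le3$.

*Proof.* The first claim combines Theorems 1 and 2 with [12]. For the others, suppose $f\ne0$ and $X(f)=\beta U(f)$. Some dilate $r^{1/2}f(rz)$ satisfies $M+K+X=U$, and $S$ is maximal along these dilates at $r=1$. Hence $S(f)\ge d$.

If $\sigma=2$, apply this to a scalar multiple of any competitor for $\mathcal C(m,k)$. It gives $\mathcal C(m,k)\le((m+k)/2d)^2$. On $\mathcal K^+$ we have $M+K<2d$, and on $\mathcal K^-$ we have $E<0$.

If $\sigma>2$, apply it to dilates of a maximizing sequence. It gives $d\le\frac12(M+K)+E_*$, so $S<d$ implies $E<E_*$. Then $X\ge\beta U$ implies $(\frac12-\frac1\sigma)X\le E$ and hence $X<X_*$, while $X<\beta U$ implies $X>X_*$. ∎

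I do not treat large focusing data at $\sigma=4$, or blow-up without finite variance for $\sigma>3$.

### Method and credit

Theorem 1 follows the general plan of [1, 7]: induction on energy, a high-frequency interaction Morawetz estimate, and almost conservation of high-frequency mass. Here there is only one dispersive direction. The new step is to sum the one-dimensional Morawetz inequalities of [6, 18] over all frequency cutoffs $\mu$ with weights $\mu^\alpha$. The positive term gains a factor $1/\alpha$, while the errors that are not small do not.

Theorem 2(a) uses concentration compactness [13, 14] and Dodson's idea of long-time Strichartz estimates. We derive these from bilinear estimates based on conservation laws, in the spirit of [10, 18, 20]. The implicitly defined Morawetz radius in Section 5.4 is adapted from Su and Zhao [19]. The blow-up proofs apply the methods of Ogawa and Tsutsumi [17], and of Yang [21] and Liu and Yang [15].

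## 2. Preliminaries

We write $L^qL^p\mathfrak h^s=L^q_tL^p_z\mathfrak h^s$, $[f]_p=\|Vf\|_{L^p(\Omega)}$ and $\Pi_\mu=1_{H\le\mu^2}$. Translation in $z$ is denoted by $\tau_s$, and "spectrum" means Fourier support in $z$. Fix an even smooth $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $Q_L=\chi(-i\partial_z/L)$. We freely use log-convexity of $s\mapsto|f|_s$.

### 2.1. The nonlinearity

The Strichartz and Sobolev inequalities for $H$, and Mehler's formula, give
$$[f]_p\lesssim|f|_{1-4/p}\quad(4\le p<\infty),\qquad[\Pi_\mu f]_\infty\lesssim\mu|f|_0.\tag{2}$$
Conjugation by $e^{-i\theta H}$ rotates the pair $(-i\nabla_y,y)$. The chain rule and the dual of the case $p=4$ therefore give
$$|F(f)|_i\lesssim|f|_{1-1/\sigma}^{2\sigma}|f|_i\qquad(i=0,1),\tag{3}$$
together with the corresponding difference estimates. For $\sigma=2$, $F$ is given by a bounded real-quintilinear map on $\mathfrak h^1$. Also
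$$\mathcal N(f)\lesssim|f|_0^{8-2\sigma}|f|_{1/2}^{4\sigma-8}|f|_1^2.\tag{4}$$
Since $e^{-i\pi H/2}f(y)=-f(-y)$, the map $F$ commutes with $e^{i\theta H}$ and $\mathcal N$ is invariant under it. As in [12], it follows that
$$\operatorname{Im}\langle F(f),f\rangle_{\mathfrak h^i}=0\qquad(i=0,1).\tag{5}$$

For a function $w(z)$ with values in $\mathfrak h^0$ or $\mathfrak h^0\oplus\mathfrak h^0$, put
$$\rho=|w|_0^2,\quad j=\operatorname{Im}\langle w_z,w\rangle,\quad\xi=j/\rho,\quad Dw=w_z-i\xi w,$$
with $\xi=0$ where $\rho=0$. Then
$$|w_z|_0^2=|Dw|_0^2+\rho\xi^2,\qquad|\partial_z\sqrt\rho|\le|Dw|_0,\qquad\big|\partial_z|w|_{1/2}^2\big|\le2|w|_1|Dw|_0.$$
In particular,
$$\sup_z|w|_{1/2}^2\le K(w)^{1/2}\|Dw\|_2.\tag{6}$$
Together with (4) and $\sup\rho\le(MX)^{1/2}$, this shows that $\mathcal C$ is finite.

### 2.2. Local theory

Let $\mathcal X=B^1$. For $\sigma=2$ we also allow $\mathcal X=L^2_z\mathfrak h^1$. Put $Z=L^{2\sigma}L^\infty\mathfrak h^{1-1/\sigma}$. We have
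$$|f|_{1-1/\sigma}^{2\sigma}\le|f|_1^4|f|_{1/2}^{2\sigma-4}.\tag{7}$$
Thus (3), (6) and the $L^4L^\infty$ Strichartz estimate give
$$\|e^{it\partial_z^2}f\|_Z\lesssim\|f\|_{\mathcal X},\qquad\|F(u)\|_{L^1\mathcal X}\lesssim\|u\|_Z^{2\sigma}\|u\|_{L^\infty\mathcal X}.$$
The contraction principle gives local well-posedness in $C_t\mathcal X\cap Z$ and small-data scattering. By Gronwall's inequality, a bound in $Z$ bounds $F(u)$ in $L^1\mathcal X$, and hence all Strichartz norms. So a maximal solution with finite $Z$ norm is global and scatters in $\mathcal X$. Two solutions bounded in $Z$ also satisfy a Lipschitz estimate in $L^\infty_tL^2(\mathbb R^3)$.

For $\sigma\in\{2,4\}$ we use a second norm, without derivatives. With $p=2\sigma+2$, put
$$\|u\|_Y=\|Vu\|_{\mathsf Y},\qquad\mathsf Y=L_t^{2\sigma/(1-\beta)}L_\theta^{2\sigma/(1-2\beta)}L^p_{y,z}.$$

**Lemma 2.1.** Let $\sigma\in\{2,4\}$, and consider solutions bounded in $L^\infty\mathcal X$.

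(a) Each of the norms $Y$ and $Z$ is bounded by a function of the other.

(b) Let $u,u^1,u^2$ be solutions on an interval containing $t_0$, with $\|u^i\|_Y\le\Lambda$. If
$$\epsilon=\|e^{i(t-t_0)\partial_z^2}(u-u^1-u^2)(t_0)\|_Y+\big\||Vu^1\,Vu^2|^{1/2}\big\|_{\mathsf Y}$$
is small in terms of $\Lambda$, then $\|u-u^1-u^2\|_Y\lesssim_\Lambda\epsilon$.

*Proof.* For $\sigma=2$, Sobolev's inequality gives $\|u\|_Y\lesssim\|u\|_{L^6L^6\mathfrak h^{2/3}}$. For $\sigma=4$,
$$\|G\|_{\mathsf Y}\le\|G\|_{L^{10}_tL^\infty_\theta L^{10}_{y,z}}^{3/4}\|G\|_{L^\infty_tL^{10}_{\theta,y,z}}^{1/4}.\tag{8}$$
When $G=Vu$, the first factor is controlled through $|u|_{4/5}^{10}\le|u|_1^6|u|_{1/2}^4$, and the second by (4) and (6). So Strichartz norms control $Y$, for free waves as well as for solutions.

Next,
$$\|e^{it\partial_z^2}e^{-i\theta H}\|_{L^{p'}\to L^p}\lesssim|t|^{-\beta}|\sin2\theta|^{-2\beta}.$$
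Apply the Hardy–Littlewood–Sobolev inequality in $\theta$ and then in $t$. The map $G\mapsto V\int_{t_0}^te^{i(t-s)\partial_z^2}V^*G\,ds$ then sends products of $2\sigma+1$ functions in $\mathsf Y$ boundedly to $\mathsf Y$. Part (b) follows by subdividing into intervals where $u^1,u^2$ are small in $Y$.

The same argument and $TT^*$ give the Strichartz estimates in $\mathsf Y_0=L_t^{2/\beta}L_\theta^{1/\beta}L^p_{y,z}$. By the Christ–Kiselev lemma, forcing $V^*G$ with $G\in\mathsf Y_0'$ also gives a solution in $L^4L^\infty\mathfrak h^0$. Hölder's inequality gives $\||Vu|^{2\sigma}G\|_{\mathsf Y_0'}\le\|u\|_Y^{2\sigma}\|G\|_{\mathsf Y_0}$. Apply these estimates to $\nabla_yu$ and $yu$ on intervals where $u$ is small in $Y$. This bounds $u$ in $L^4L^\infty\mathfrak h^1$, and (7) completes (a). ∎

### 2.3. The interaction Morawetz identity

Let $w=h$ or $w=(h,g)$ solve
$$iw_t+w_{zz}=\lambda(F(h),0)+e.$$
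In all applications $w\in C_tH^1_z$ and both terms on the right lie in $L^1_tH^1_z$. The following identities can thus be justified by mollifying in $z$. We have
$$\rho_t+2j_z=\mathsf s,\qquad j_t+T_z=\mathsf p,\qquad T=2|w_z|_0^2+2\lambda\beta\mathcal N(h)-\tfrac12\rho_{zz},\tag{9}$$
where $\mathsf s=2\operatorname{Im}\langle e,w\rangle$ and $\mathsf p=\operatorname{Re}\langle e,w_z\rangle-\operatorname{Re}\langle e_z,w\rangle$.

Let $b$ be a finite even positive measure with $\hat b\ge0$, and let $a$ be its odd primitive. Put $\psi=b*\rho$ and $\mathcal M=\int(a*\rho)j$. Then
$$\begin{aligned}\frac{d\mathcal M}{dt}={}&2\int\psi\big(|Dw|_0^2+\lambda\beta\mathcal N(h)\big)+\frac12\int\rho_z\,(b*\rho_z)\\&+\iint b(z-z')\big(\xi(z)-\xi(z')\big)^2\rho(z)\rho(z')+\int(a*\rho)\,\mathsf p-\int(a*j)\,\mathsf s.\end{aligned}\tag{10}$$
The second and third terms are nonnegative. We will also use
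$$\sup_z\psi|h|_{1/2}^4\lesssim K(h)\int\psi|Dw|_0^2.\tag{11}$$
To prove it, note that
$$\big|\partial_z(|\tau_sw|_0|h|_{1/2}^2)\big|\le|h|_1\big(|w|_0|\tau_sDw|_0+2|\tau_sw|_0|Dw|_0\big).$$
Integrate in $z$, square, apply Cauchy–Schwarz, and integrate in $s$ against $b$.

## 3. Proof of Theorem 1

Let $\sigma=4$, $\lambda=1$ and $\mathcal E=E+K/2$. Let $\mathcal E_*>0$ be the supremum of the levels below which solutions obey a uniform $Y$ bound. It suffices to show $\mathcal E_*=\infty$.

Suppose not. Choose solutions $u=u_n$ on compact intervals $J_n$ with $\limsup\mathcal E(u_n)\le\mathcal E_*$ and $\|u_n\|_{Y(J_n)}\to\infty$. Then $\|u_n\|_{Z(J_n)}\to\infty$. By the small-data theory, $\|u_n(t)\|_{B^1}\simeq1$. Unsubscripted implicit constants in this section depend only on $\mathcal E_*$.

### 3.1. Frequency localization

Put $\mathcal L=(H-\partial_z^2)^{1/2}$. Let $N(t)$ be a median of the spectral measure of $\mathcal L$ associated with the vector $\mathcal Lu(t)$.

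**Lemma 3.1.** For each $\eta>0$ there is $C_\eta$ such that, for all large $n$ and all $t\in J_n$,
$$\|1_{\mathcal L\notin[N(t)/C_\eta,\,C_\eta N(t)]}u(t)\|_{B^1}\le\eta.$$

*Proof.* Otherwise the pigeonhole principle gives, along a subsequence, $u_n(t_n)=f_n^1+f_n^2+o_{B^1}(1)$. Here $f_n^1$ and $f_n^2$ are the projections to $\mathcal L\le\nu_n$ and $\mathcal L\ge\nu_n'$, we have $\nu_n'/\nu_n\to\infty$, and both $B^1$ norms are bounded below. In particular $\|Hf_n^1\|_2\|f_n^2\|_2\to0$.

For $f,g$ bounded in $B^1$, use (2), (6) and $\sup_z|f|_1^2\le\|Hf\|_2\|f_z\|_2$ to get
$$\int[f]_{30}^{30}\,dz\lesssim\int|f|_1^{22}|f|_{1/2}^8\lesssim\|Hf\|_2^{10},\qquad\int[g]_6^6\,dz\lesssim\int|g|_0^2|g|_{1/2}^4\lesssim\|g\|_2^2.$$
Hence
$$\|Vf\,Vg\|_{L^5(\mathbb R\times\Omega)}\lesssim(\|Hf\|_2\|g\|_2)^{1/3}.\tag{12}$$
It follows that $\mathcal E(f_n^1)+\mathcal E(f_n^2)\le\mathcal E_*+o(1)$. Both energies therefore stay a fixed amount below $\mathcal E_*$. The corresponding solutions $u_n^i$ are global and uniformly bounded in $Y$ and $Z$.

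Apply the $L^2$ Lipschitz estimate to $u_n^1$ and $e^{i\theta H}u_n^1$, and let $\theta\to0$. This gives $\|Hu_n^1(t)\|_2\lesssim_\eta\|Hf_n^1\|_2$. By mass conservation, (12) and (8), $|Vu_n^1Vu_n^2|^{1/2}\to0$ in $\mathsf Y$. Lemma 2.1(b) now bounds $u_n$ in $Y$, a contradiction. ∎

Divide $J_n$ into intervals $I_k$ with $\|u\|_{Z(I_k)}=\delta_0$, a small constant. Discard the last incomplete interval and call the union $J$. The number of intervals tends to infinity.

On $I_k$, $u$ is within $O(\delta_0^8)$ of a free wave in $B^1$. The free flow commutes with $\mathcal L$, so Lemma 3.1 gives $N(t)\simeq N_k$ on $I_k$ for some constant $N_k$.

Put $P_\mu=Q_\mu\Pi_\mu$, $v_\mu=P_\mu u$ and $h_\mu=u-v_\mu$. We always have $\|h_\mu\|_2\lesssim\mu^{-1}$. For each $\eta>0$ there is $c(\eta)>0$ such that, for large $n$, $t\in I_k$ and $\mu\le c(\eta)N_k$,
$$\mu\|h_\mu(t)\|_2+\|v_\mu(t)\|_{B^1}\le\eta,\qquad\|h_\mu(t)\|_2\gtrsim N_k^{-1},\tag{13}$$
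$$\int_{I_k}\sup_z|h_\mu|_0^2|h_\mu|_{1/2}^4\,dt\gtrsim N_k^{-3}.\tag{14}$$
Here (13) follows directly from Lemma 3.1. For (14), take $C$ large and $\mu/N_k$ small. Then $u-\Pi_{CN_k}h_\mu$ is small in $L^\infty B^1$ and bounded in $L^4L^\infty\mathfrak h^1$ on $I_k$. By (7), $\|\Pi_{CN_k}h_\mu\|_{Z(I_k)}\ge\delta_0/2$. Now use (6) and
$$|\Pi_\nu f|_{3/4}^8\le\nu^3|f|_0^2|f|_{1/2}^6.\tag{15}$$

**Normalization.** Replace $u$, $H$, $V$ and the measure of $\Omega$ by $\omega^{1/2}u(t/\omega^2,z/\omega)$, $\omega^{-2}H$, $\omega^{-1}V$ and $\omega^4$ times that measure. This preserves (1), the $B^1$ and $Z$ norms, and (2)–(7) with their constants. It divides each $N_k$ by $\omega$. No lower bound on $H$ is used in the rest of this section, so we may assume
$$\min_kN_k=\Lambda,$$
where $\Lambda$ is a large constant to be chosen. Put
$$g_0=H^{1/2}v_1,\qquad\epsilon^2=\sup_J\big(\|h_1\|_2^2+\|g_0\|_2^2\big).$$
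By (13), $\epsilon\gtrsim1/\Lambda$, and $\epsilon$ is as small as we wish when $\Lambda$ and then $n$ are large. From now on $\mu,\nu\in\{1,2,4,\dots\}$.

### 3.2. The Morawetz estimate at one cutoff

For an interval $I\subset J$ define
$$\mathbf B(g,f)=\sup_s\int_I\sup_z|\tau_sg|_0^2|f|_{1/2}^4\,dt,\qquad B_\mu=\mathbf B(h_\mu,h_\mu),$$
$$\langle\!\langle f,g\rangle\!\rangle=\sup_s\iint_{I\times\mathbb R}|\tau_sf|_0|g|_0.$$
Note that $\mathbf B^{1/2}$ is a translation-invariant seminorm in $g$, and $\mathbf B^{1/4}$ is one in $f$. Thus $P_\mu$ and $1-P_\mu$ act boundedly in each argument. In particular $\mathbf B(g,h_\mu)\lesssim\mathbf B(g,h_\nu)$ and $B_\mu\lesssim B_\nu$ for $\mu\ge\nu$.

Let $d\pi_\mu(s)$ be the sum of the unit mass at $0$ and $\mu\langle\mu s\rangle^{-2}ds$. Put
$$\mathcal R_\mu(t)=\mu^{-2}\sup_z|v_\mu|_{3/4}^8+\int d\pi_\mu(s)\int_{\mathbb R\times\Omega}\tau_s\big(|Vv_\mu|+|V\Pi_\mu h_\mu|\big)|Vh_\mu|^9.$$
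Placing two factors $Vh_\mu$ in $L^4(\Omega)$ and the other eight factors in $L^{16}(\Omega)$ gives
$$\int_{I_k}\mathcal R_\mu\,dt\lesssim\mu^{-2}.\tag{16}$$

**Lemma 3.2.** We have $\big|\frac d{dt}\|h_\mu\|_2^2\big|\lesssim\mathcal R_\mu$ and
$$B_\mu\lesssim\sup_I\|h_\mu\|_2^3+\int_I\|h_\mu\|_2\,\mathcal R_\mu\,dt.\tag{17}$$
If $ig_t+g_{zz}=f$, $g$ has spectrum in $[-4,4]$ and $\sup_I\|g\|_2\lesssim\epsilon$, then
$$\mathbf B(g,h_1)\lesssim\epsilon^3+\epsilon\int_I\mathcal R_1\,dt+\epsilon\langle\!\langle f,g\rangle\!\rangle.\tag{18}$$

*Proof.* Drop the index $\mu$. Then $ih_t+h_{zz}=F(h)+e_1+e_2$, where
$$e_1=F(u)-F(h)-F(v),\qquad e_2=(1-P)F(v)-P\big(F(u)-F(v)\big).$$
We claim that the sources in (9) satisfy
$$\mathsf p=\partial_zq_1+\mu q_2,\qquad\|\mathsf s\|_{L^1_z}+\|q_1\|_{L^1_z}+\|q_2\|_{L^1_z}\lesssim\mathcal R_\mu.\tag{19}$$

For $e_1$, consider
$$W=\tfrac1{10}\big(\mathcal N(v+h)-\mathcal N(h)-\mathcal N(v)\big)-\operatorname{Re}\langle F(v),h\rangle.$$
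Its monomials have degree at least one in $v$ and at least two in $h$. Its gradient in $h$ is $e_1$. Therefore
$$|W|+|\langle e_1,h\rangle|\lesssim\int_\Omega|Vv||Vh|^9+|Vv|^8|Vh|^2,$$
$$|\operatorname{Re}\langle e_1,h_z\rangle-W_z|\lesssim\int_\Omega|Vv_z|\big(|Vh|^9+|Vv|^7|Vh|^2\big).$$
We have $|Vv_z|\lesssim\mu\,\pi_\mu*|Vv|$. By (2), the terms quadratic in $h$ have $L^1_z$ norm $\lesssim\sup_z|v|_{3/4}^8\|h\|_2^2$, with an extra factor $\mu$ in the second line. The contribution of $e_1$ to $\mathsf p$ is $2\operatorname{Re}\langle e_1,h_z\rangle-\partial_z\operatorname{Re}\langle e_1,h\rangle$. This proves (19) for $e_1$.

The contribution of $e_2$ to $\mathsf p$ is $\partial_z\operatorname{Re}\langle e_2,h\rangle-2\operatorname{Re}\langle\partial_ze_2,h\rangle$. Since $e_2$ has spectrum in $[-18\mu,18\mu]$, all the multipliers involved in $e_2$ and $\mu^{-1}\partial_ze_2$ have kernels dominated by $C\pi_\mu$. For the first part of $e_2$, use
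$$\|(1-P)F(v)\|_2\le\mu^{-1}\|F(v)\|_{B^1}\lesssim\mu^{-1}\sup_z|v|_{3/4}^8.$$
For the second, use
$$|\langle\Pi_\mu(F(u)-F(v)),\tau_sh\rangle|\lesssim\int_\Omega\big(|Vh|^9+|Vv|^8|Vh|\big)|V\Pi_\mu\tau_sh|.$$
This proves (19), and with it the mass estimate.

Apply (10) to $w=h$, with $b$ having mass $2$ at $0$ and mass $1$ at each of $\pm s$. Then $\hat b\ge0$, and uniformly in $s$,
$$|\mathcal M|\lesssim\|h\|_2^3,\qquad\|a*j\|_\infty+\|\psi\|_\infty+\mu\|a*\rho\|_\infty\lesssim\|h\|_2.$$
Integrate $\partial_zq_1$ by parts and use (11). This gives (17).

For (18), take $w=(h_1,g)$. Since $f$ and $g$ have bounded spectrum, the additional sources have $L^1_{t,z}$ norm $O(\langle\!\langle f,g\rangle\!\rangle)$. ∎

### 3.3. The error terms

Let $0<\alpha\le1/2$, to be chosen below. On $I$ put
$$\Sigma=\sum_\mu\mu^\alpha B_\mu,\quad\Theta=\mathbf B(g_0,h_1),\quad\Gamma=\|g_0\|_{L^4L^\infty\mathfrak h^0},\quad\mathcal Q=\Sigma+\Theta+\Gamma^4.$$

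**Lemma 3.3.** With $C$ independent of $\alpha$,
$$\int_I\mathcal R_\mu\,dt\le C\sum_{\nu\le\mu}\nu B_\nu+C_\alpha\mathcal Q.\tag{20}$$

*Proof.* By (2), $[f]_9^9\lesssim|f|_0|f|_{1/2}^6|f|_1^2$. Using (6) and the bound on $K$, we obtain
$$\sup_s\iint|\tau_sg|_0[h_\mu]_9^9\,dz\,dt\lesssim\mathbf B(g,h_\mu)^{1/2}B_\mu^{1/2}.\tag{21}$$

Write $v_\mu=v_1+\sum_{\nu<\mu}P_{2\nu}h_\nu$. By the second bound in (2) and by (21), $P_{2\nu}h_\nu$ contributes $O(\nu B_\nu)$ to the integral term of $\mathcal R_\mu$. Likewise $\Pi_\mu h_\mu$ contributes $O(\mu B_\mu)$.

By (15), $\|P_{2\nu}h_\nu\|_Z^8\lesssim\nu^3B_\nu$. By (7), $\|v_1\|_Z^8\lesssim\Gamma^4$. Hence
$$\mu^{-2}\|v_\mu\|_Z^8\lesssim\Gamma^4+\sup_{\nu\le\mu}\nu B_\nu.$$

It remains to treat $|V\tau_sv_1||Vh_\mu|^9$. Put $\vartheta=\alpha/4$ and $r=\frac{1+4\vartheta}{3+6\vartheta}$, so that $0<6r-2<\alpha$. We have $(\Pi_{2\nu}-\Pi_\nu)h_1=(\Pi_{2\nu}-\Pi_\nu)h_\nu$ and $|f|_{1/3}^6\le|f|_0^2|f|_{1/2}^4$. Summing these blocks and $\Pi_1h_1$ gives
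$$\|h_\mu\|_{L^6L^\infty\mathfrak h^r}\lesssim\|h_1\|_{L^6L^\infty\mathfrak h^r}\lesssim\sum_\nu\nu^{r-1/3}B_\nu^{1/6}\lesssim_\alpha\Sigma^{1/6}.$$
By Hölder's inequality with $Vv_1\in L^{4/\vartheta}(\Omega)$, followed by (2) and (6),
$$\begin{aligned}\int_\Omega|V\tau_sv_1||Vh_\mu|^9&\lesssim_\alpha|\tau_sv_1|_{1-\vartheta}\,|h_\mu|_{(5+\vartheta)/9}^9\\&\lesssim_\alpha|\tau_sg_0|_0^{1-2\vartheta}\,|h_\mu|_{1/2}^{4-6\vartheta}\,|h_\mu|_r^{3+6\vartheta}\,|h_\mu|_1^2.\end{aligned}$$
Integrate the last factor in $z$ and take the supremum of the product of the others. Since $4-6\vartheta\ge2(1-2\vartheta)$, Hölder's inequality in time gives the bound $C_\alpha\Theta^{1/2-\vartheta}\Sigma^{1/2+\vartheta}\le C_\alpha\mathcal Q$. ∎

### 3.4. Summing over the cutoffs

**Lemma 3.4.** One can choose $\alpha$, and then any sufficiently large $\Lambda$, so that $\mathcal Q(J)\le C_\alpha\epsilon^{3-\alpha}$ for all large $n$.

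*Proof.* We have $B_\mu\lesssim|I|/\mu$ and $\Theta+\Gamma^4\lesssim|I|$. By subadditivity, $\mathcal Q([\inf J,T])$ is continuous in $T$, and it vanishes at $T=\inf J$. As $\epsilon$ is small, it suffices to prove the bound on $I=[\inf J,T]$ under the assumption $\mathcal Q(I)\le\epsilon^2$.

*Estimate of $\Sigma$.* Fix $\eta>0$ and let $c=c(\eta)$. In (17), use (13) and (20) on the intervals with $\mu\le cN_k$, and (16) on the others. Since $\|h_\mu\|_2\lesssim\epsilon_\mu:=\min(\epsilon,\mu^{-1})$,
$$B_\mu\le C\epsilon_\mu^3+C\eta\sum_{\nu\le\mu}\frac\nu\mu B_\nu+C_\alpha\epsilon_\mu\epsilon^2+C\mu^{-3}\,\#\{k:\ |I_k\cap I|>0,\ cN_k<\mu\}.$$
Multiply by $\mu^\alpha$ and sum. At most one $I_k$ is only partly contained in $I$, and it satisfies $N_k^{-1}\lesssim\epsilon$. Hence
$$\Sigma\le C\eta\Sigma+C_{\alpha,\eta}\,\epsilon^{3-\alpha}+Cc^{\alpha-3}\sum_{I_k\subset I}N_k^{\alpha-3},\tag{22}$$
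with $C$ independent of $\alpha$ and $\eta$.

On the other hand, if $(c\Lambda)^\alpha\ge2$, then (14) gives
$$\Sigma\gtrsim\sum_{I_k\subset I}N_k^{-3}\sum_{1\le\mu\le cN_k}\mu^\alpha\gtrsim\frac{c^\alpha}{\alpha}\sum_{I_k\subset I}N_k^{\alpha-3}.$$
So the last term in (22) is at most $C'\alpha c^{-3}\Sigma$. Choose $\eta$ with $C\eta\le1/4$, and then $\alpha$ with $C'\alpha c^{-3}\le1/4$. We obtain $\Sigma\lesssim_\alpha\epsilon^{3-\alpha}$.

*Estimate of $\Theta$.* The function $g_0$ solves $(i\partial_t+\partial_z^2)g_0=f_0:=H^{1/2}P_1F(u)$. By (3) and the duals of (2),
$$|f_0|_0\lesssim\pi_1*\Big(|v_1|_{3/4}^8\big(|g_0|_0+|h_1|_0\big)+[h_1]_9^9\Big).$$
For any $g$ with $\sup_I\|g\|_2\lesssim\epsilon$, (21) therefore gives
$$\langle\!\langle f_0,g\rangle\!\rangle\lesssim\Gamma^4\epsilon^2+B_1^{1/2}\mathbf B(g,h_1)^{1/2}.\tag{23}$$
In particular $\langle\!\langle f_0,g_0\rangle\!\rangle\lesssim\mathcal Q$. Then (18) and (20) give $\Theta\lesssim_\alpha\epsilon^3$.

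*Estimate of $\Gamma$.* Take a test function $f$ of norm $\epsilon$ in $L^{4/3}L^1\mathfrak h^0$. Solve $ig_t+g_{zz}=Q_2f$ with $g(T)=0$. Strichartz estimates give $\sup_I\|g\|_2\lesssim\epsilon$ and $\langle\!\langle Q_2f,g\rangle\!\rangle\lesssim\epsilon^2$. By (18), $\mathbf B(g,h_1)\lesssim_\alpha\epsilon^3$. Integrating by parts and using (23),
$$\Big|\iint\langle g_0,f\rangle\Big|\lesssim\epsilon^2+\langle\!\langle f_0,g\rangle\!\rangle\lesssim_\alpha\epsilon^2.$$
By duality $\Gamma\lesssim_\alpha\epsilon$. ∎

### 3.5. Conclusion

By Lemmas 3.2–3.4 and (23), the quantity $\|h_1\|_2^2+\|g_0\|_2^2$ varies on $J$ by at most $C_\alpha\epsilon^{3-\alpha}$. Fix $\Lambda$ so large that this is at most $\epsilon^2/2$ for large $n$. Then
$$\|h_1(t)\|_2^2+\|g_0(t)\|_2^2\ge\epsilon^2/2\gtrsim\Lambda^{-2}\qquad(t\in J).$$
By (13), $\max_kN_k$ stays bounded as $n\to\infty$. But (14) gives $\sum_kN_k^{-3}\lesssim B_1\lesssim1$. So the number of intervals $I_k$ stays bounded, a contradiction. This proves Theorem 1. ∎

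## 4. Weighted coercivity and scattering in Theorem 3

Fix an even function $b\simeq\langle s\rangle^{-4}$ with $|b'|\lesssim b$, such that $\hat b$ is nonnegative and compactly supported. One example is $\varphi^2*\langle s\rangle^{-4}$, with $\hat\varphi\in C_c^\infty$ even, nonnegative and nonzero. Put $b_R=R^{-1}b(\cdot/R)$. Then $\psi=b_R*\rho$ satisfies $|\psi'|\lesssim\psi/R$.

**Lemma 4.1.** Suppose $M(f)\le m$, $K(f)\le k$ and $\mathcal C(m,k)X(f)^{\sigma/2-1}\le1-2\delta$. There is $C=C(\delta,m,k)$ such that
$$\beta\int\psi\mathcal N(f)\le(1-\delta)\int\psi|Df|_0^2+\beta\int_{\{|f|_{1/2}^2\le C/R\}}\psi\mathcal N(f).$$

*Proof.* The inequality defining $\mathcal C$ remains true with $\|Df\|_2^2$ in place of $X(f)$. To see this, multiply $f$ by $\exp(-i\int_0^z\xi_n)$, where $\xi_n$ are bounded truncations of $\xi$, and pass to the limit.

Let $\epsilon$ be small and $\ell=\epsilon R$. Let $J_s$ and $J_s^*$ be the intervals centred at $s$ with radii $\ell$ and $(1+\epsilon)\ell$. Let $\chi_s$ be the piecewise linear cutoff equal to $1$ on $J_s$ and supported in $J_s^*$. Call $s$ *good* if
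$$\|f\|_{L^2(J_s^*;\mathfrak h^0)}\le\epsilon^2\ell\,\|Df\|_{L^2(J_s^*;\mathfrak h^0)}.$$
For good $s$, the Gagliardo–Nirenberg inequality for $\chi_sf$ gives
$$\beta\int_{J_s}\mathcal N(f)\le(1-2\delta)(1+\epsilon)^\sigma\int_{J_s^*}|Df|_0^2.\tag{24}$$
If $s$ is not good, then $\|D(\chi_sf)\|_2\lesssim_\epsilon m^{1/2}/R$. So (6) gives $|f|_{1/2}^2\le C/R$ on $J_s$.

Multiply (24) by $\psi(s)/2\ell$ and integrate over good $s$. Since $\psi$ varies by a factor $1+O(\epsilon)$ on $J_s^*$, the lemma follows. ∎

Now let $u$ be as in Theorem 3. We have $E\ge\frac12X-\frac{\mathcal C}{\sigma}X^{\sigma/2}$, and the right side attains its maximum $E_*$ at $X_*$. Hence $X(u(t))$ stays on one side of $X_*$, at a positive distance from it.

If $X(u_0)<X_*$, Lemma 4.1 applies uniformly in time. By (4), $\mathcal N(u)\lesssim|u|_{1/2}^{2\sigma}|u|_1^2$. By (11), the last term in the lemma is therefore $O(R^{2-\sigma})\int\psi|Du|_0^2$. Fix $R$ large. Then (10) and (11) give
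$$\int\sup_z\psi|u|_{1/2}^4\,dt<\infty$$
on the whole lifespan. Since $\sqrt\rho$ is uniformly bounded in $C^{1/2}$, we have $\psi\gtrsim\rho^2$. Thus $u\in L^8L^\infty\mathfrak h^0$.

For small $\tau>0$, interpolation and (6) give
$$\|u\|_Z\lesssim\|u\|_{L^8L^\infty\mathfrak h^0}^{\tau}\|u\|_{L^4L^\infty\mathfrak h^1}^{2/\sigma-\tau/2}.$$
This uses $2<\sigma<4$. Also $\|u\|_{L^4L^\infty\mathfrak h^1}\lesssim1+\|u\|_Z^{2\sigma}$. Divide the lifespan into finitely many intervals on which the $L^8L^\infty\mathfrak h^0$ norm is small. A continuity argument on each gives $u\in Z$, so $u$ is global and scatters. ∎

## 5. Proof of Theorem 2(a)

Let $\sigma=2$ and $\mathcal X=L^2_z\mathfrak h^1$. By *symmetries* we mean $L^2$-preserving dilations, translations and Galilean transformations in $z$. They preserve (1), $M$, $K$, $Y$ and $Z$.

Fix $\bar m,\bar k$, with $\mathcal C(\bar m,\bar k)<1$ if $\lambda=-1$. We prove a uniform $Y$ bound for solutions with $M\le\bar m$ and $K\le\bar k$. By Section 2.2 this gives all of (a).

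Suppose there is no such bound. Let $k_*\in(0,\bar k]$ be the supremum of those $k$ for which solutions with $M\le\bar m$ and $K\le k$ obey a uniform $Y$ bound.

### 5.1. Compactness

**Lemma 5.1.** Suppose $M(u_n)\le\bar m$ and $\limsup K(u_n)\le k_*$. Suppose also that the $Y$ norms of $u_n$ on both sides of $t=0$ tend to infinity. Then, modulo symmetries, a subsequence of $u_n(0)$ converges in $\mathcal X$.

*Proof.* By Lemma 2.1(b), $\|e^{it\partial_z^2}u_n(0)\|_Y\gtrsim1$. The part $1-\Pi_\mu$ contributes $O(\mu^{-1/3})$. So, along a subsequence, the free evolution of one fixed Hermite coefficient has $L^6_{t,z}$ norm bounded below.

We use the inverse Strichartz theorem [2, 14]: a bounded sequence in $L^2(\mathbb R)$ with this property has, after symmetries and free evolutions, a nonzero weak subsequential limit. After also translating time, so that the original time $0$ becomes $s_n$, we have
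$$u_n(s_n)=e^{is_n\partial_z^2}(\phi+r_n),\qquad\phi\ne0,\quad r_n\rightharpoonup0\text{ in }\mathcal X,\quad s_n\to s\in[-\infty,\infty].$$

Suppose $\|r_n\|_{\mathcal X}\gtrsim1$. Then $\phi$ and $r_n$ eventually have mass at most $\bar m$, and their values of $K$ stay a fixed amount below $k_*$. Let $u_n^1$ and $u_n^2$ be the solutions with data $e^{is_n\partial_z^2}\phi$ and $e^{is_n\partial_z^2}r_n$ at time $s_n$. They are global with uniformly bounded $Y$ and Strichartz norms. Since $\|e^{it\partial_z^2}\phi\|_{Z([s_n,s_{n'}])}\to0$, the local theory and Lemma 2.1(b) show that $u_n^1$ is Cauchy in $Y$.

By local smoothing, $u_n^2$ is bounded in $L^2_tH^{1/2}_{\rm loc}\mathfrak h^1$. The equation and the Aubin–Lions lemma give a subsequential limit $u^2$, in $L^2_{\rm loc}(\mathbb R^2;\mathfrak h^{1/2})$ and almost everywhere. Then $F(u_n^2)\rightharpoonup F(u^2)$ in $L^{6/5}L^{6/5}\mathfrak h^0$. Therefore $u^2\in L^6L^6\mathfrak h^1$ satisfies
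$$u^2(t)=-i\lambda\int_s^te^{i(t-t')\partial_z^2}F(u^2(t'))\,dt'.$$
The Strichartz estimate and a continuity argument force $u^2=0$.

Thus $Vu_n^2\to0$ locally in measure. Approximating the limit of $Vu_n^1$ by bounded functions of compact support, we get $|Vu_n^1Vu_n^2|^{1/2}\to0$ in $\mathsf Y$. Lemma 2.1(b) bounds $u_n$ in $Y$, a contradiction.

Hence $r_n\to0$. If $s$ were infinite, the free evolution of $u_n(s_n)$ would be small in $Y$ on one side of $s_n$, which is also impossible. ∎

Consider the set of data with $M\le\bar m$ and $K\le k_*$ whose solutions have infinite $Y$ norm in both time directions. By Lemmas 5.1 and 2.1, it is nonempty, closed, flow invariant and compact modulo symmetries. Normalize its elements so that $|f|_1^2dz$ and $|\hat f|_1^2d\zeta$ have median $0$, and the latter has interquartile range $1$. The normalized elements form a precompact set.

Fix a solution $u$ with data in this set. Divide its forward lifespan into intervals $I_1,I_2,\dots$ with $\|u\|_{Z(I_k)}=1$. Let $N_k$ and $\xi_k$ be the scale and frequency centre of the normalization at the left endpoint of $I_k$. Continuous dependence on a compact set of data gives
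$$|I_k|\simeq N_k^{-2},\qquad|\xi_{k+1}-\xi_k|\lesssim N_k.\tag{25}$$
It also gives centres $z(t)$ such that
$$\big\{N_k^{-1/2}(e^{-i\xi_kz}u)(t,z(t)+\cdot/N_k):\ k\ge1,\ t\in I_k\big\}\ \text{ is precompact in }\mathcal X.\tag{26}$$
Constants may now depend on $u$, but are unchanged under symmetries.

### 5.2. Commutator and bilinear estimates

In Sections 5.2 and 5.3, $|\cdot|$ means $|\cdot|_1$. All Lebesgue norms of vector-valued functions, and the pairing $\langle\!\langle\cdot,\cdot\rangle\!\rangle$, are taken with this norm.

Write $u_{\le L}=Q_Lu$ and $u_{>L}=u-u_{\le L}$. On an interval $I$ define
$$\|g\|_{\mathsf S}=\|g\|_{L^\infty L^2}+\|g\|_{L^4L^\infty},\qquad\|g\|_*=\sup_s\big\||\tau_su|^2|g|\big\|_{L^2_{t,z}},$$
$$A(L)=\|u_{>L}\|_{\mathsf S}+\|u_{>L}\|_*.$$
By Hölder's inequality, the integral of a product of arbitrary translates of $|u|,|u|,|u|,|u|,|g|,|g'|$ is at most $\|g\|_*\|g'\|_*$. Convolutions with measures of bounded total variation are thus harmless.

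**Lemma 5.2.** Let $v=u_{\le L}$ and $e=\lambda(Q_LF(u)-F(v))$. Let $q$ be any of
$$\langle e,v\rangle,\quad L^{-1}\langle e,v_z\rangle,\quad L^{-1}\langle e_z,v\rangle,\quad L^{-2}\langle e,v_{zz}\rangle,\quad L^{-2}\langle e,F(v)\rangle,$$
with the inner product of $\mathfrak h^0$ or $\mathfrak h^1$. Then $\|Q_{L/1000}\,q\|_{L^1_{t,z}}\lesssim\|u_{>L/1000}\|_*^2$.

*Proof.* With $l=u_{\le L/10}$ we have $\lambda e=Q_L(F(u)-F(l))-(F(v)-F(l))$. So each term of $e$ contains a factor $u_{>L/10}$, possibly with a multiplier applied. Split every other factor of $q$ at frequency $L/1000$. If all of them are low, the term has spectrum in $|\zeta|\ge L/10-18L/1000$, and $Q_{L/1000}$ kills it.

Each remaining term has two factors that are bounded convolutions of $u_{>L/1000}$, and Hölder's inequality applies. For the last choice of $q$, first bound four other factors of $F(v)$ by $CL^{1/2}$ in $L^\infty$. ∎

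Put $\kappa=10^{-4}$.

**Lemma 5.3.** Suppose $A(\kappa L)\le\Lambda$, and let
$$\eta=L^{-1/2}\|u_{\le L/10}\|_{L^\infty_{t,z}}+\|u_{>L/10}\|_{L^\infty L^2}.$$
Then for every $t_0\in I$,
$$A(L)\le C\|u_{>L}(t_0)\|_{\mathcal X}+C_\Lambda\,\eta\,A(\kappa L).$$

*Proof.* Let $l=u_{\le L/10}$. We first show that if $ig_t+g_{zz}=f$ and $g$ has spectrum in $|\zeta|\ge L$, then
$$\|g\|_*\lesssim_\Lambda\eta\,G,\qquad G:=\|g\|_{\mathsf S}+\langle\!\langle f,g\rangle\!\rangle^{1/2}.\tag{27}$$

Suppose to begin with that $g$ has spectrum in $[N,4N]$, where $N\ge L$. Choose a real even Schwartz function $\varphi$ with $\int\varphi^2=1$, $\varphi(0)^2\simeq L$ and spectrum in $[-\kappa L/2,\kappa L/2]$. Let $\Phi(z)=\int_{-\infty}^z\varphi^2$. Let $j_g$ and $j_l$ be the currents for the $\mathfrak h^1$ inner product. The quantity
$$\iint\Phi(z-z')|g(z)|^2|l(z')|^2$$
is $O(G^2)$. Its time derivative is the sum of source terms and
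$$2\iint\varphi^2(z-z')\big(j_g(z)|l(z')|^2-|g(z)|^2j_l(z')\big)\ \ge\ N\iint\varphi^2(z-z')|g(z)|^2|l(z')|^2.$$
This inequality is Plancherel's theorem applied to $\varphi(\cdot-z')g$ and $\varphi(\cdot-z)l$. Their spectra lie in $\zeta\ge N-\kappa L/2$ and $|\zeta|\le L/5+\kappa L/2$ respectively.

The source from $g$ has time integral $O(G^2)$. By (5), the source from $l$ is $2\operatorname{Im}\langle e,l\rangle_{\mathfrak h^1}$, with $e$ as in Lemma 5.2 at the cutoff $L/10$. It is tested against a function of size $O(G^2)$ with spectrum in $[-\kappa L,\kappa L]$. So it contributes $O(\Lambda^2G^2)$.

Bernstein's inequality for $\varphi(\cdot-z)l$ gives $|l|^2\lesssim\varphi^2*|l|^2$. The same argument applies to translates of $l$, so
$$\sup_s\big\||\tau_sl||g|\big\|_{L^2_{t,z}}\lesssim_\Lambda N^{-1/2}G.$$
Negative frequencies are treated in the same way. For general $g$, sum a smooth dyadic decomposition to get this bound with $L^{-1/2}$ in place of $N^{-1/2}$. Thus $\||\tau_sl|^2|g|\|_{L^2}\lesssim_\Lambda\eta G$. Finally,
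$$\big\||\tau_s(u-l)|^2|g|\big\|_{L^2}\le\|u-l\|_{L^\infty L^2}\|u-l\|_{L^4L^\infty}\|g\|_{L^4L^\infty}\lesssim\eta\Lambda G.$$
This proves (27).

The function $u_{>L}$ has forcing $\lambda(1-Q_L)(F(u)-F(l))$, and $|F(u)-F(l)|\lesssim(|u|+|l|)^4|u_{>L/10}|$. Thus $G\lesssim A(\kappa L)$ for $g=u_{>L}$, and (27) gives the required bound on $\|u_{>L}\|_*$.

For the $\mathsf S$ norm we use duality on each side of $t_0$. Take a test function $f'$ of norm one in $L^1L^2$ or $L^{4/3}L^1$. Let $g$ be the adjoint Duhamel integral of $(1-Q_L)f'$. Strichartz estimates give $G\lesssim1$. The pairing of $f'$ with the Duhamel term of $u_{>L}$ has absolute value
$$\Big|\iint\langle F(u)-F(l),g\rangle_{\mathfrak h^1}\Big|\lesssim A(\kappa L)\|g\|_*\lesssim_\Lambda\eta A(\kappa L).\qquad∎$$

### 5.3. The long-time estimate

A *block* is a finite union $I$ of consecutive intervals $I_k$. Put $\mathsf K(I)=\sum_{I_k\subset I}N_k$. Write $A(L,I,\xi)$ for $A(L)$ on $I$ with the frequency cutoff centred at $\xi$. Lemma 5.3 holds for every centre, by Galilean invariance.

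**Lemma 5.4.** There are $C_0,\delta>0$ with the following property. Let $I$ be a block, let $L\ge\mathsf K(I)/\delta$, and centre the cutoffs at $\xi=\xi_k$ for some $I_k\subset I$. Then $A(L)\le C_0$. If $I$ contains at least two intervals, then for every $t_0\in I$,
$$A(L)\le C\|u_{>L}(t_0)\|_{\mathcal X}+\kappa^2A(\kappa L).\tag{28}$$

*Proof.* On a single interval, $A\le C_1$ for all $L$ and $\xi$, by the local theory. Put $C_0=C_1+C\bar k^{1/2}+1$, with $C$ from Lemma 5.3, and induct on the number of intervals.

Split $I$ into $O(1/\kappa)$ smaller blocks $I'$. Each is either a single interval or satisfies $\mathsf K(I')\le\kappa\mathsf K(I)/4$. By (25), the centres $\xi'$ of intervals in $I'$ satisfy $|\xi'-\xi|\lesssim\delta L$. For small $\delta$ we have $|\xi'-\xi|\le\kappa L/2$, and so
$$A(\kappa L,I,\xi)\lesssim\sum_{I'}A(\kappa L/4,I',\xi')\lesssim C_0.$$
Thus $A(\kappa L)\le\Lambda$, with $\Lambda$ independent of $\delta$.

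On $I$ we have $N_k+|\xi_k-\xi|\lesssim\delta L$. By (26) and Bernstein's inequality, the number $\eta$ in Lemma 5.3 tends to $0$ with $\delta$, uniformly in $I$ and $L$. Choose $\delta$ so that $C_\Lambda\eta\le\min(\kappa^2,1/\Lambda)$. This proves (28) and closes the induction. ∎

### 5.4. Conclusion

We return to the notation of Section 2. Take $I=I_1\cup\dots\cup I_n$ and rescale so that $\mathsf K(I)=1$. Some interval has $N_k\le1/n$. Choose $t_0$ in it, and make its frequency centre zero by a Galilean transformation. On all of $I$ we then have $N_k\le1$ and $|\xi_k|\lesssim1$.

Below, $L$ is a large number of the form $\kappa^{-i}/\delta$, and $o(1)$ refers to $n\to\infty$ with $L$ fixed. By (26), the Fourier transform of $u(t_0)$ concentrates at zero as $n\to\infty$. Iterating (28) therefore gives
$$A(\kappa L)\lesssim L^{-2}+o(1).\tag{29}$$

**Energy.** Let $v=u_{\le L}$, so that $iv_t+v_{zz}=\lambda F(v)+e$. We have $X(v(t_0))=o(1)$, and
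$$\frac d{dt}E(v)=\operatorname{Re}\int\langle-v_{zz}+\lambda F(v),-ie\rangle\,dz.$$
By Lemma 5.2, $E(v)$ varies by $O(L^2A(\kappa L)^2)$. Since $M(v)\le\bar m$ and $K(v)\le\bar k$, we have $E(v)\simeq X(v)$. Hence
$$\sup_IX(v)\lesssim L^{-2}+o(1).\tag{30}$$

**Choice of radius.** Let $\rho,j,\xi$ belong to $v$, and let $b$ be as in Section 4. Put $\mathsf c(s)=\int_{|s|}^\infty rb(r)\,dr$. For small $\vartheta>0$, define $R(t)$ by
$$\iint\mathsf c\Big(\frac{z-z'}R\Big)\rho(z)\rho(z')=(1-\vartheta)\,\mathsf c(0)M(u)^2.\tag{31}$$
The left side increases strictly in $R$, from $0$ to $\mathsf c(0)M(v)^2$. Moreover $\|u-v\|_2\to0$ as $L\to\infty$, uniformly in $n$ and $t$. So $R$ is well defined for large $L$. With $s=(z-z')/R$, put
$$m_i=\iint b(s)\,s^{2-i}\big(\xi(z)-\xi(z')\big)^i\rho(z)\rho(z'),\qquad i=0,1,2.$$
By (26), for $L$ large in terms of $\vartheta$ and $t\in I_k$,
$$C_1(\vartheta)\le RN_k\le C_2(\vartheta),\qquad m_0\gtrsim_\vartheta1,$$
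where $C_1(\vartheta)\to\infty$ as $\vartheta\to0$. By the implicit function theorem, $R$ is absolutely continuous.

**Morawetz estimate.** Use (10) with the weight $b_{R(t)}$, and let
$$\mathsf e(t)=\|Q_{L/1000}\,\mathsf s\|_{L^1_z}+L^{-1}\|Q_{L/1000}\,\mathsf p\|_{L^1_z}.$$
Lemma 5.2 gives $\int_I\mathsf e\lesssim A(\kappa L)^2$. All our weights have spectrum in $[-C/R,C/R]\subset[-L/1000,L/1000]$. So the source terms in (10) are $O(L\mathsf e)$.

The motion of $R$ adds $-R'm_1/2R$ to (10), and the third term of (10) is $m_2/R$. Differentiating (31) gives $R'm_0=2m_1+O(R\mathsf e)$. Since $m_1^2\le m_0m_2$ and $|m_1|\lesssim L$,
$$\frac{m_2}R-\frac{R'm_1}{2R}=\frac1R\Big(m_2-\frac{m_1^2}{m_0}\Big)+O_\vartheta(L\mathsf e)\ge-C_\vartheta L\mathsf e.$$
If $\lambda=-1$, use Lemma 4.1 and $\mathcal N(v)\lesssim|v|_{1/2}^4\rho$. For either sign we obtain
$$\frac{d\mathcal M}{dt}\ge c\int\psi|Dv|_0^2-CR^{-3}-C_\vartheta L\mathsf e,$$
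with $c,C$ independent of $\vartheta$.

By (26), nine tenths of the mass of $v$ lies in an interval of length $C/N_k$. On the union of this interval and an adjacent one of equal length, $\psi\gtrsim1/R$ and $\sqrt\rho$ oscillates by $\gtrsim N_k^{1/2}$. Therefore $\int\psi|Dv|_0^2\gtrsim N_k^2/R$, uniformly in small $\vartheta$.

Fix $\vartheta$ so small that this dominates $CR^{-3}$. Then $d\mathcal M/dt\ge c_\vartheta N_k^3-C_\vartheta L\mathsf e$ on $I_k$. Since $|\mathcal M|\lesssim X(v)^{1/2}$, the bounds (25), (29) and (30) give
$$1=\mathsf K(I)\lesssim\sup_IX(v)^{1/2}+L\,A(\kappa L)^2\lesssim L^{-1}+o(1).$$
Taking $L$ and then $n$ large gives a contradiction. This proves Theorem 2(a). ∎

## 6. Finite-time blow-up

By time reversal it suffices to consider positive times. In both proofs we assume that the solution exists for all $t\ge0$.

### Proof of Theorem 2(b)

Choose a smooth even $\omega\ge0$ that vanishes on $[-1,1]$ and equals $1$ for large $|z|$. Choose it so that $\Phi'(z)=2\int_0^z(1-\omega^2)$ is compactly supported and nonnegative for $z>0$. With $\Phi(0)=0$, we have $\Phi\simeq\min(z^2,1)$ and $\Phi'^2\lesssim\Phi$.

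Put $W=\int R^2\Phi(z/R)\rho$ and $\omega_R=\omega(\cdot/R)$. By (9),
$$W''=16E-8\int\omega_R^2\big(|u_z|_0^2-\tfrac13\mathcal N(u)\big)+O(R^{-2}).$$
By (4), conservation of $K$ and the fundamental theorem of calculus,
$$\int\omega_R^2\mathcal N(u)\lesssim\|\omega_R\rho\|_\infty^2\lesssim\frac W{R^2}\|\omega_Ru_z\|_2^2+R^{-2}.$$
So there is $c>0$ such that, for large $R$, $W''\le8E$ as long as $W\le cR^2$.

As $R\to\infty$ we have $W(0)=o(R^2)$ and $|W'(0)|\lesssim W(0)^{1/2}$. Fix $R$ large. A continuity argument gives
$$W(t)\le W(0)+W'(0)t+4Et^2\le CW(0)<cR^2$$
for all $t\ge0$. Since $E<0$, this contradicts $W\ge0$. ∎

### Proof of blow-up in Theorem 3

We use the following construction of Yang [21], in the form given by Liu and Yang [15, Lemmas 2.1–2.3].

> Let $0\ne\sqrt\rho\in H^1(\mathbb R)$, $M=\int\rho$ and $\mathsf F(z)=\int_{-\infty}^z\rho$. Let $g_\omega$ be the $L^2$ projection of $\mathsf F/\omega$ onto the closed convex set $\{g\in\mathsf F/\omega+L^2:\ g'\le1\}$. For $\ell=\log(\omega_1/\omega_0)>1$, put $G=\ell^{-1}\int_{\omega_0}^{\omega_1}g_\omega\,d\omega/\omega$. Then $0\le G\le M/\omega_0$, $0\le G'\le1$, and $G'=1$ on $\{\rho\ge\omega_1\}$. The norm $\|G'\|_{H^1}$ is bounded in terms of $\omega_0,\omega_1$ and $\|\sqrt\rho\|_{H^1}$, and $\int|G''\rho'|\le C\ell^{-1}\int|(\sqrt\rho)'|^2$.

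Apply this at each time, and put $\mathcal J=\int Gj$. We have $\mathsf F_t=-2j\in C_tL^2$, so the convex sets do not depend on time. Projection onto a convex set is Lipschitz and monotone. Hence
$$\int\big(G(t')-G(t)\big)j(t')\le o(t'-t)\qquad\text{as }t'\downarrow t.$$
The flux $T$ in (9) is continuous in time with values in $H^{-1}$. It follows that $\mathcal J$ is locally Lipschitz and, almost everywhere,
$$\mathcal J'\le\int G_zT\le2(X-\beta U)+2\beta\int_{\{\rho<\omega_1\}}\mathcal N(u)+C\ell^{-1}X.$$

By Section 4, $X>X_*$ at all times. Since $E<E_*$, there is $\delta>0$ with
$$X-\beta U=\sigma E-(\sigma/2-1)X\le-\delta X.$$
By (4), (6) and $\sigma\le3$, the integral over $\{\rho<\omega_1\}$ is $\lesssim\omega_1^{4-\sigma}X^{\sigma-2}\lesssim\omega_1^{4-\sigma}X$.

Choose $\omega_1$ small and $\ell$ large. Then $\mathcal J'\le-\delta X$, while $\mathcal J^2\lesssim X$ and $X>X_*$. Thus $\mathcal J'\le-c(1+\mathcal J^2)$, which cannot hold for all $t\ge0$. ∎
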